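\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger maps by one weighted estimate]
{Global Schr\"odinger maps in dimensions $d\geq 4$: a proof by one weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bejenaru, Ionescu, and Kenig that the problem
\begin{equation*}
\begin{cases}
&\partial_ts=s\times\Delta s\,\text{ on }\,\R^d\times\R;\\
&s(0)=s_0
\end{cases}
\end{equation*}
has a unique global smooth solution if $d\geq4$, $s_0\in H^\infty_Q$, and $\|s_0-Q\|_{\dot H^{d/2}}$ is small. The proof rests on one local smoothing estimate, whose weight is the Riesz potential $|x|^{1-d}\ast|\nabla s|^2$ of the energy density of the solution. This estimate follows from an interaction Morawetz identity and controls the whole nonlinearity at once.
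\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This paper is about small solutions of the Schr\"odinger map equation
\begin{equation}\label{SM}
\begin{cases}
&\partial_ts=s\times\Delta s\,\text{ on }\,\R^d\times\R;\\
&s(0)=s_0,
\end{cases}
\end{equation}
for maps $s$ into the unit sphere $\Sph\subset\R^3$, in dimensions $d\geq4$.

We write $H^\sigma$ for the $L^2$-based Sobolev spaces on $\R^d$, and $\|f\|_{\dot H^\sigma}=\||\xi|^\sigma\widehat f\|_{L^2}$. Given $Q\in\Sph$, set
\begin{equation*}
H^\sigma_Q=\{f:\R^d\to\Sph:\ f-Q\in H^\sigma\},\qquad \|f\|_{H^\sigma_Q}=\|f-Q\|_{H^\sigma},
\end{equation*}
with the metric $\|f-g\|_{H^\sigma}$. The intersections of these spaces over $\sigma\in\Z_+=\{0,1,\ldots\}$ are denoted by $H^\infty$ and $H^\infty_Q$. We give a new proof of the following result.

\begin{theorem}[Bejenaru--Ionescu--Kenig \cite{BIK}]\label{main}
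For each $d\geq4$ there are constants $\varepsilon_0,C>0$ with the following property. If $Q\in\Sph$, $s_0\in H^\infty_Q$, and $\|s_0-Q\|_{\dot H^{d/2}}\leq\varepsilon_0$, then \eqref{SM} has exactly one solution $s\in C(\R:H^\infty_Q)$. This solution satisfies
\begin{equation}\label{crit}
\sup_{t\in\R}\|s(t)-Q\|_{\dot H^{d/2}}\leq C\|s_0-Q\|_{\dot H^{d/2}}
\end{equation}
and, for all $T\geq0$ and $\sigma\in\Z_+$,
\begin{equation}\label{high}
\sup_{|t|\leq T}\|s(t)\|_{H^\sigma_Q}\leq C(\sigma,T,\|s_0\|_{H^\sigma_Q}).
\end{equation}
\end{theorem}

Smooth solutions of \eqref{SM} exist for a short time whatever the size of the data; see \cite{SSB}, \cite{DW}, \cite{Mc}, and \cite{KLPST}. Global solutions for small data in the critical Besov space, $d\geq3$, were constructed by Ionescu--Kenig \cite{IK2} and Bejenaru \cite{Be1} (see \cite{Be2} for a recent approach). The proof of Theorem \ref{main} in \cite{BIK} uses the Coulomb gauge, as Shatah--Struwe \cite{ShSt} did for wave maps. The gauged equation is estimated there in sums of $X^{s,b}$-type spaces and directional spaces, using the local smoothing and maximal function bounds of \cite{IK1} and \cite{IK2}. Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT} extended the theorem to $d\geq2$. Their proof dispenses with the $X^{s,b}$ structure, keeps the directional spaces, and uses the caloric gauge. Li \cite{Li} extended it to compact K\"ahler targets.

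A second line of work starts from the interaction Morawetz inequality (\cite{CKSTT}, \cite{TVZ}) and its bilinear form (\cite{PV}, \cite{CGT}). Such identities were applied to Schr\"odinger maps by Smith \cite{Sm} and Dodson \cite{Do1}. For later developments see Ifrim--Tataru \cite{IT}, Dodson--Marzuola \cite{DM}, and Zhang--Zhou \cite{ZZ}; the last paper combines a div-curl lemma with the caloric gauge and $U^p$--$V^p$ spaces.

The work closest to ours is that of Dodson \cite{Do2}, to whom the plan of closing the Coulomb gauge equation with energy and interaction Morawetz identities alone is due. He propagates three families of frequency envelopes, for energy, $L^4$, and bilinear norms. The four parts of the nonlinearity are estimated separately, according to the frequencies of their factors. The magnetic part requires a commutator estimate and a further integration by parts inside the Morawetz identity, followed by another case analysis. His theorem includes $d=3$ and has a weaker smallness hypothesis. We do not recover these extensions, nor those of \cite{BIKT}.

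What we add is a choice of weight that replaces all of these steps with one product estimate. In the Coulomb gauge $\nabla s$ is represented by a function $\Psi$, with $|\Psi|=|\nabla s|$, which solves an equation of the form
\begin{equation*}
(i\partial_t+\Delta)\Psi=\nabla(B\Psi)+(\nabla B)\Psi+B^2\Psi,\qquad B=\nabla\Delta^{-1}(\Psi\overline\Psi).
\end{equation*}
The coefficient $B$ is bounded pointwise by a multiple of
\begin{equation*}
W=|x|^{1-d}\ast|\Psi|^2.
\end{equation*}
We show that each dyadic piece of $\Psi$ gains half a derivative in $L^2(W\,dxdt)$, with a constant proportional to the critical norm of $\Psi$. When the nonlinearity is paired with the solution this gain is available twice, which pays for the derivative in $\nabla(B\Psi)$. Local averages of $W$ are bounded by $W$, so frequency projections do not disturb the weight. As a result the entire nonlinearity, magnetic term included, is treated as a forcing term and estimated once, in absolute value. The argument needs no commutator estimates, frequency envelopes, Strichartz estimates, or maximal function estimates. Apart from textbook inequalities (Sobolev, Hardy--Littlewood--Sobolev, Bernstein, Moser), the only result we quote is the short-time existence of smooth solutions.

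Section \ref{gauge} constructs the Coulomb frame, derives the equation for $\Psi$, and compares the norms of $\Psi$ and $\nabla s$. Section \ref{core}, the heart of the paper, contains the weighted estimate and the nonlinear estimate. Section \ref{conclusion} deduces Theorem \ref{main}. A standard energy inequality, needed only for large $\sigma$, is proved in section \ref{last}.

The notation $X\lesssim Y$ means $X\leq CY$ with $C=C(d)$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. The letters $\lambda,\mu,\nu$ range over $2^{\Z}$, and $\langle z\rangle=(1+|z|^2)^{1/2}$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. Fix a smooth radial $\eta:\R^d\to[0,1]$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Let $P_{\leq\lambda}=\eta(D/\lambda)$ be the Fourier multiplier with symbol $\eta(\xi/\lambda)$, and let $f_\lambda=P_{\leq\lambda}f-P_{\leq\lambda/2}f$. Thus $f_\lambda$ has spectrum in $\{\lambda/2\leq|\xi|\leq2\lambda\}$. By Young's inequality for sequences,
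\begin{equation}\label{young}
\sum_\lambda\lambda^{2\sigma}\Big(\sum_{\nu\geq\lambda/32}c_\nu\Big)^2\lesssim\sum_\lambda\lambda^{2\sigma}c_\lambda^2\qquad\text{if }c_\nu\geq0\text{ and }\sigma\in[1,d].
\end{equation}

\section{The modified Schr\"odinger map in the Coulomb frame}\label{gauge}

In this section $T>0$ and $s\in C([-T,T]:H^\infty_Q)$ solves \eqref{SM} on $[-T,T]$. Let $\HH=C^\infty([-T,T]:H^\infty)$; repeated use of the equation shows that $s-Q\in\HH$. The indices $\alpha,\beta$ run over $0,\ldots,d$, with $\partial_0=\partial_t$, and $j,k,l,m$ run over $1,\ldots,d$. The equations below go back to \cite{CSU} and \cite{NSU}, and we derive them in the form used in \cite{BIK}.

\subsection{Construction of the frame}

A \emph{frame} is a pair of smooth maps $v,w:\R^d\times[-T,T]\to\Sph$ with $v\cdot s=0$ and $w=s\times v$. Frames exist: choose a unit vector orthogonal to $s(0,0)$ and extend it by parallel transport along the rays from the origin of $\R^d\times[-T,T]$. Given a frame, set
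\begin{equation}\label{defpsi}
\psi_\alpha=\partial_\alpha s\cdot(v+iw),\qquad A_\alpha=\partial_\alpha v\cdot w.
\end{equation}
Since $s,v,w$ are orthonormal,
\begin{equation}\label{frame}
\begin{cases}
&\partial_\alpha s=\Re(\psi_\alpha)v+\Im(\psi_\alpha)w;\\
&\partial_\alpha v=-\Re(\psi_\alpha)s+A_\alpha w;\\
&\partial_\alpha w=-\Im(\psi_\alpha)s-A_\alpha v.
\end{cases}
\end{equation}
Inserting this in $\partial_\alpha A_\beta-\partial_\beta A_\alpha=\partial_\beta v\cdot\partial_\alpha w-\partial_\alpha v\cdot\partial_\beta w$ gives
\begin{equation}\label{curv}
q_{\alpha\beta}:=\partial_\alpha A_\beta-\partial_\beta A_\alpha=\Im(\psi_\alpha\overline\psi_\beta)=s\cdot(\partial_\beta s\times\partial_\alpha s).
\end{equation}
In particular $q_{\alpha\beta}$ does not depend on the frame.

\begin{proposition}\label{coulomb}
There is a frame for which
\begin{equation}\label{Aformula}
A_\beta=\sum_l\partial_l\Delta^{-1}q_{l\beta},\qquad\beta=0,\ldots,d.
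\end{equation}
For this frame $\sum_l\partial_lA_l=0$, and $\psi_\alpha,A_\alpha,\partial_\alpha v,\partial_\alpha w\in\HH$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{coulomb}]
Start with any frame $\widetilde v,\widetilde w$, with coefficients $\widetilde A_\alpha$, and \emph{define} $A_\beta$ by \eqref{Aformula}. By the last expression in \eqref{curv}, $q_{\alpha\beta}$ and all its derivatives belong to $C([-T,T]:L^1\cap L^2)$. Since $\partial_l\Delta^{-1}$ maps $L^{2d/(d+2)}$ to $L^2$, we have $A_\beta\in\HH$. The first expression in \eqref{curv}, for $\widetilde A$, shows that $\partial_\alpha q_{l\beta}-\partial_\beta q_{l\alpha}=\partial_lq_{\alpha\beta}$. Hence
\begin{equation*}
\partial_\alpha A_\beta-\partial_\beta A_\alpha=q_{\alpha\beta}=\partial_\alpha\widetilde A_\beta-\partial_\beta\widetilde A_\alpha.
\end{equation*}
As $\R^d\times[-T,T]$ is convex, $A_\alpha-\widetilde A_\alpha=\partial_\alpha\theta$ for a smooth real function $\theta$. The frame $v=(\cos\theta)\widetilde v+(\sin\theta)\widetilde w$, $w=s\times v$ has coefficients $\widetilde A_\alpha+\partial_\alpha\theta=A_\alpha$. The divergence vanishes because $q_{lm}$ is antisymmetric.

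By \eqref{defpsi}, \eqref{frame}, and induction on the order, every space-time derivative of $v$ and $w$ is bounded. Multiplication by such functions preserves $\HH$, so the remaining claims follow from \eqref{defpsi} and \eqref{frame}.
\end{proof}

\subsection{Derivation of the equations}

From now on we use this frame. Let $\Psi=(\psi_1,\ldots,\psi_d)$, so that $|\Psi|=|\nabla s|$, and let $D_\alpha=\partial_\alpha+iA_\alpha$. By \eqref{frame}, $D_\alpha\psi_\beta=\partial_\alpha\partial_\beta s\cdot(v+iw)$. Also $(s\times X)\cdot(v+iw)=iX\cdot(v+iw)$ for $X\in\R^3$. Together with \eqref{SM} and \eqref{curv}, these identities give
\begin{equation*}
D_\alpha\psi_\beta=D_\beta\psi_\alpha,\qquad\psi_0=i\sum_lD_l\psi_l,\qquad D_\alpha D_\beta-D_\beta D_\alpha=iq_{\alpha\beta}.
\end{equation*}
Therefore $D_0\psi_m=i\sum_lD_mD_l\psi_l=i\sum_lD_lD_l\psi_m-\sum_lq_{ml}\psi_l$. Since $\sum_l\partial_lA_l=0$, this reads
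\begin{equation}\label{MSM}
(i\partial_t+\Delta)\psi_m=-2i\sum_l\partial_l(A_l\psi_m)+\Big(A_0+\sum_lA_l^2\Big)\psi_m-i\sum_lq_{ml}\psi_l.
\end{equation}
The same identities give
\begin{equation*}
q_{l0}=-\sum_m\Re(\psi_l\overline{D_m\psi_m})=-\sum_m\partial_m\Re(\psi_l\overline\psi_m)+\tfrac12\partial_l|\Psi|^2,
\end{equation*}
so, by \eqref{Aformula},
\begin{equation*}
A_m=\sum_l\partial_l\Delta^{-1}\Im(\psi_l\overline\psi_m),\qquad
A_0=-\sum_{l,m}\partial_m\partial_l\Delta^{-1}\Re(\psi_l\overline\psi_m)+\tfrac12|\Psi|^2.
\end{equation*}
Consider the finite family
\begin{equation*}
\mathcal B=\{\partial_j\Delta^{-1}(\psi_l\overline\psi_m):\ j,l,m=1,\ldots,d\},
\end{equation*}
which is closed under complex conjugation. Each $A_m$ is a linear combination of members of $\mathcal B$. Since $\sum_j\partial_j\partial_j\Delta^{-1}$ is the identity, $A_0$ and $q_{ml}$ are linear combinations of their first derivatives. The next statement is all that we retain from \eqref{MSM}.

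\begin{proposition}\label{structure}
Each component of $(i\partial_t+\Delta)\Psi$ is a linear combination, with coefficients depending only on $d$, of the functions
\begin{equation*}
\partial_k(B\psi_m),\qquad(\partial_kB)\psi_m,\qquad B\widetilde B\psi_m,\qquad\text{where }B,\widetilde B\in\mathcal B.
\end{equation*}
\end{proposition}

The kernel of $\partial_j\Delta^{-1}$ is $c\,z_j|z|^{-d}$. With the Hardy--Littlewood--Sobolev inequality, this gives at each time
\begin{equation}\label{Bbound}
|B|\lesssim|z|^{1-d}\ast|\Psi|^2\quad\text{and}\quad\|B\|_{L^d}\lesssim\|\Psi\|_{L^d}^2\qquad\text{for }B\in\mathcal B.
\end{equation}

\subsection{Comparison of Sobolev norms}

\begin{lemma}\label{transfer}
There is $\delta_0=\delta_0(d)\in(0,1]$ such that, at any time at which $\|\nabla s\|_{L^d}\leq\delta_0$,
\begin{equation*}
\|\Psi\|_{\dot H^\sigma}\approx\|\nabla s\|_{\dot H^\sigma}\qquad\text{for all }\sigma\in[1,d].
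\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{transfer}]
We use two product estimates, for $g\in H^\infty$:
\begin{align}
\|fg\|_{\dot H^\sigma}&\lesssim\|f\|_{L^\infty}\|g\|_{\dot H^\sigma}+\|\nabla f\|_{\dot H^\sigma}\|g\|_{L^d}&&(f\in L^\infty,\ \nabla f\in H^\infty),\label{prod1}\\
\|\nabla\Delta^{-1}(fg)\|_{\dot H^\sigma}&\lesssim\|f\|_{L^d}\|g\|_{\dot H^\sigma}+\|f\|_{\dot H^\sigma}\|g\|_{L^d}&&(f\in H^\infty).\label{prod2}
\end{align}
To prove them, write $fg$ as the telescoping sum of the functions $\Pi_\lambda=(P_{\leq\lambda}f)g_\lambda+f_\lambda P_{\leq\lambda/2}g$. These have spectrum in $\{|\xi|\leq4\lambda\}$, so by \eqref{young} it suffices to estimate the $\ell^2$ norms of $\lambda^\sigma\|\Pi_\lambda\|_{L^2}$ and $\lambda^\sigma\|\nabla\Delta^{-1}\Pi_\lambda\|_{L^2}$. Now \eqref{prod1} follows from Bernstein's inequality $\|P_{\leq\lambda/2}g\|_{L^\infty}\lesssim\lambda\|g\|_{L^d}$, and \eqref{prod2} follows from
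\begin{equation*}
\|\nabla\Delta^{-1}\Pi_\lambda\|_{L^2}\lesssim\|\Pi_\lambda\|_{L^{2d/(d+2)}}\lesssim\|f\|_{L^d}\|g_\lambda\|_{L^2}+\|f_\lambda\|_{L^2}\|g\|_{L^d}.
\end{equation*}

We have $\|\Psi\|_{L^d}\leq\delta_0$, so \eqref{Bbound} and \eqref{prod2} give $\|A_m\|_{L^d}\lesssim\delta_0$ and $\|A_m\|_{\dot H^\sigma}\lesssim\|\Psi\|_{\dot H^\sigma}$. The quantity $X=\|\nabla s\|_{\dot H^\sigma}+\|\nabla v\|_{\dot H^\sigma}+\|\nabla w\|_{\dot H^\sigma}$ is finite by Proposition \ref{coulomb}. Apply \eqref{prod1} to \eqref{frame} and to the definition of $\psi_m$, with $f$ a component of $s$, $v$, or $w$. The result is
\begin{equation*}
X\lesssim\|\Psi\|_{\dot H^\sigma}+\delta_0X,\qquad\|\Psi\|_{\dot H^\sigma}\lesssim\|\nabla s\|_{\dot H^\sigma}+\delta_0X.
\end{equation*}
For $\delta_0$ small, the first inequality gives $\|\nabla s\|_{\dot H^\sigma}\leq X\lesssim\|\Psi\|_{\dot H^\sigma}$, and the second then gives $\|\Psi\|_{\dot H^\sigma}\lesssim\|\nabla s\|_{\dot H^\sigma}$.
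\end{proof}

\section{Weighted analysis of the modified Schr\"odinger map}\label{core}

Let $\NN=(i\partial_t+\Delta)\Psi$. Subsections \ref{weight} and \ref{linear} apply to any $\mathbb C^d$-valued $\Psi\in\HH$; the form of $\NN$ matters only in subsection \ref{nonlinear}. Convolutions are in the space variables, and integrals in $t$ are over $[-T,T]$.

\subsection{The weight and its properties}\label{weight}

We use the even kernels
\begin{equation*}
K_\lambda(z)=\lambda^d\langle\lambda z\rangle^{-2d},\qquad\omega_\lambda(z)=\langle\lambda z\rangle^{1-d}.
\end{equation*}
They satisfy
\begin{gather}
K_\lambda\ast K_\lambda\lesssim K_\lambda,\qquad K_\lambda\ast\omega_\mu\lesssim\omega_\mu\quad\text{if }\mu\leq\lambda,\label{k1}\\
\lambda^{-1}K_\lambda+K_\lambda\ast|z|^{1-d}\lesssim\lambda^{d-1}\omega_\lambda\leq|z|^{1-d}.\label{k2}
\end{gather}
The first bound holds because one of $|y|$, $|z-y|$ is at least $|z|/2$, and the second because $\omega_\mu(z-y)\lesssim\omega_\mu(z)\langle\lambda y\rangle^{d-1}$. For \eqref{k2}, rescale to $\lambda=1$ and use $|z|^{1-d}\lesssim|z|^{1-d}\mathbf 1_{|z|\leq1}+\omega_1$.

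For a fixed $\chi\in C_0^\infty(\R^d)$, the kernel of $\chi(D/\lambda)$ is bounded by a multiple of $K_\lambda$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{k3}
|\chi(D/\lambda)f|\lesssim K_\lambda\ast|f|\lesssim(K_\lambda\ast|f|^2)^{1/2}.
\end{equation}
In particular, setting $\Psi_\lambda^\ast=K_\lambda\ast|\Psi_\lambda|$,
\begin{equation}\label{k4}
|\Psi_\lambda|+\lambda^{-1}|\nabla\Psi_\lambda|\lesssim\Psi_\lambda^\ast\lesssim(K_\lambda\ast|\Psi_\lambda|^2)^{1/2},\qquad\lambda^2|\Psi_\lambda|^2\lesssim K_\lambda\ast|\nabla\Psi_\lambda|^2.
\end{equation}

We define the weight and the two nonnegative sequences that measure $\Psi$:
\begin{equation}\label{ab}
\begin{split}
W&=|z|^{1-d}\ast|\Psi|^2,\\
a_\lambda^2&=\|\Psi_\lambda(0)\|_{L^2}^2+\iint|\NN_\lambda|\,\Psi_\lambda^\ast\,dxdt,\\
b_\lambda^2&=\lambda\iint W|\Psi_\lambda|^2\,dxdt.
\end{split}
\end{equation}
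(Forcing terms are measured by similar pairings in \cite{Do2} and \cite{ZZ}.) By \eqref{k2}, for every $\lambda$,
\begin{equation}\label{avg}
K_\lambda\ast W\lesssim W,\qquad K_\lambda\ast|\Psi|^2\lesssim\lambda W.
\end{equation}
Using $(\Psi_\lambda^\ast)^2\lesssim K_\lambda\ast|\Psi_\lambda|^2$ and moving the convolution to the other factor, we deduce that
\begin{equation}\label{bcontrol}
\iint(\lambda W+|\Psi|^2)(\Psi_\lambda^\ast)^2\,dxdt\lesssim b_\lambda^2.
\end{equation}

We also need to know that different frequencies contribute almost orthogonally to $W$. This is a case of the weighted Littlewood--Paley inequality \cite{Ku}, and has a short direct proof.

\begin{lemma}\label{orth}
Let $G_\nu=\nu^{d-1}\omega_\nu\ast|\Psi_\nu|^2$. Then $W\lesssim\sum_\nu G_\nu$ pointwise.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{orth}]
We claim that
\begin{equation}\label{schur}
\big||z|^{1-d}\ast(\Psi_\mu\cdot\overline\Psi_\nu)\big|\lesssim(\mu/\nu)^{1/2}(G_\mu G_\nu)^{1/2}\qquad\text{if }\mu\leq\nu.
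\end{equation}
By \eqref{k4} and \eqref{k2}, $|z|^{1-d}\ast|\Psi_\nu|^2\lesssim G_\nu$ for every $\nu$. This and the Cauchy--Schwarz inequality prove \eqref{schur} when $\mu\geq\nu/4$. If $\mu\leq\nu/8$, the product $\Psi_\mu\cdot\overline\Psi_\nu$ has spectrum in $\{\nu/4\leq|\xi|\leq4\nu\}$. Convolution with $|z|^{1-d}$ has symbol $c|\xi|^{-1}$, so by \eqref{k3} the left-hand side of \eqref{schur} is at most a multiple of
\begin{equation*}
\nu^{-1}K_\nu\ast(|\Psi_\mu||\Psi_\nu|)\leq\nu^{-1}(K_\nu\ast|\Psi_\mu|^2)^{1/2}(K_\nu\ast|\Psi_\nu|^2)^{1/2}.
\end{equation*}
For $\lambda\in\{\mu,\nu\}$ we have $|\Psi_\lambda|^2\lesssim\lambda G_\lambda$ by \eqref{k4} and \eqref{k2}, and $K_\nu\ast G_\lambda\lesssim G_\lambda$ by \eqref{k1}. This proves \eqref{schur}.

Summing \eqref{schur} with $2(G_\mu G_\nu)^{1/2}\leq G_\mu+G_\nu$ gives the desired bound with $\Psi$ replaced, in the definition of $W$, by any finite sum of its dyadic pieces. Fatou's lemma completes the proof.
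\end{proof}

\subsection{Linear estimates}\label{linear}

Since $\partial_t\|\Psi_\lambda\|_{L^2}^2=2\Im\int\overline\Psi_\lambda\cdot\NN_\lambda\,dx$ and $|\Psi_\lambda|\lesssim\Psi_\lambda^\ast$, we have the energy estimate
\begin{equation}\label{energy}
\sup_{|t|\leq T}\|\Psi_\lambda^\ast(t)\|_{L^2}\lesssim\sup_{|t|\leq T}\|\Psi_\lambda(t)\|_{L^2}\lesssim a_\lambda.
\end{equation}
The following weighted local smoothing estimate is our only dispersive bound.

\begin{proposition}\label{smoothing}
If $d\geq4$ then, for every $\lambda$,
\begin{equation*}
b_\lambda^2\lesssim a_\lambda^2\sum_\nu\nu^{d-2}a_\nu^2.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{smoothing}]
It suffices to show that
\begin{equation}\label{twobody}
\iiint\omega_\mu(x-y)|\Psi_\lambda(x,t)|^2|\Psi_\mu(y,t)|^2\,dxdydt\lesssim\frac{a_\lambda^2a_\mu^2}{\lambda\mu}
\end{equation}
for all $\lambda,\mu$: we then multiply by $\lambda\mu^{d-1}$, sum over $\mu$, and apply Lemma \ref{orth}. If $\mu>\lambda$ then $\omega_\mu\leq\omega_\lambda$, and the roles of the two frequencies can be exchanged. So we assume $\mu\leq\lambda$.

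As in \cite{CGT}, we apply a Morawetz identity to a tensor product. The function $U(x,y,t)=\Psi_\lambda(x,t)\otimes\Psi_\mu(y,t)$ solves, on $\R^{2d}$,
\begin{equation*}
(i\partial_t+\Delta_{x,y})U=F:=\NN_\lambda(x)\otimes\Psi_\mu(y)+\Psi_\lambda(x)\otimes\NN_\mu(y).
\end{equation*}
Let $\rho(x,y)=\mu^{-1}\langle\mu(x-y)\rangle$. All its derivatives of positive order are bounded. Consider the antisymmetric operator $\Gamma=\nabla\rho\cdot\nabla+\frac12\Delta\rho$ on $\R^{2d}$, and set $J(t)=\Im\int\overline U\cdot\Gamma U\,dxdy$. Then $J'=2\Im\int\overline{\partial_tU}\cdot\Gamma U=2\Re\int(\overline F-\Delta\overline U)\cdot\Gamma U$, and integration by parts yields
\begin{equation}\label{virial}
J'=2\int\nabla^2\rho\,(\nabla U,\nabla\overline U)-\frac12\int(\Delta^2\rho)|U|^2+2\Re\int\overline F\cdot\Gamma U.
\end{equation}

On $\R^d$ one computes
\begin{equation*}
\begin{split}
\nabla^2\langle z\rangle&=\langle z\rangle^{-1}\mathrm{Id}-\langle z\rangle^{-3}z\otimes z\geq\langle z\rangle^{-3}\mathrm{Id},\\
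-\Delta^2\langle z\rangle&=(d-1)(d-3)\langle z\rangle^{-3}+6(d-3)\langle z\rangle^{-5}+15\langle z\rangle^{-7}.
\end{split}
\end{equation*}
Here we use the hypothesis $d\geq4$: it gives $-\Delta^2\langle z\rangle\geq\langle z\rangle^{-3}\geq\omega_1(z)$. Since $\rho$ depends only on $x-y$, the sum of the first two terms in \eqref{virial} is at least
\begin{equation}\label{positive}
2\mu\int\omega_\mu(x-y)\big(|\nabla_xU-\nabla_yU|^2+\mu^2|U|^2\big)\,dxdy.
\end{equation}
Write $\omega_\mu$ for $\omega_\mu(x-y)$. By \eqref{k4} and \eqref{k1},
\begin{equation*}
\lambda^2\int\omega_\mu|U|^2\lesssim\int\omega_\mu|\nabla_xU|^2,\qquad\int\omega_\mu|\nabla_yU|^2\lesssim\mu^2\int\omega_\mu|U|^2.
\end{equation*}
As $|\nabla_xU|\leq|\nabla_xU-\nabla_yU|+|\nabla_yU|$, the expression \eqref{positive} controls $\mu\lambda^2\int\omega_\mu|U|^2$. Integrating \eqref{virial} in time, we obtain
\begin{equation*}
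\mu\lambda^2\iiint\omega_\mu|U|^2\,dxdydt\lesssim\sup_{|t|\leq T}|J(t)|+\iiint|F||\Gamma U|\,dxdydt.
\end{equation*}
Finally, $|\nabla\rho|\lesssim1$ and $|\Delta\rho|\lesssim\mu$, so $|\Gamma U|\lesssim\lambda\Psi_\lambda^\ast(x)\Psi_\mu^\ast(y)$ by \eqref{k4}. After this substitution the integrals in $x$ and $y$ factor. By \eqref{ab} and \eqref{energy}, both terms on the right are $\lesssim\lambda a_\lambda^2a_\mu^2$. This proves \eqref{twobody}.
\end{proof}

\subsection{The nonlinear estimate}\label{nonlinear}

Now let $\Psi$ be the function constructed in section \ref{gauge}.

\begin{proposition}\label{nonlin}
If $\|\Psi(t)\|_{L^d}\leq1$ for $|t|\leq T$ then, for every $\lambda$,
\begin{equation*}
\iint|\NN_\lambda|\,\Psi_\lambda^\ast\,dxdt\lesssim b_\lambda\sum_{\nu\geq\lambda/32}b_\nu.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{nonlin}]
Fix $\lambda$ and let $S=\sum_{\nu\geq\lambda/32}b_\nu$. By Proposition \ref{structure}, each component of $\NN_\lambda$ is a finite sum of terms
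\begin{equation*}
\chi(D/\lambda)(V\psi_m),\qquad V\in\{\lambda B,\ \partial_kB,\ B\widetilde B\},
\end{equation*}
where the symbols $\chi$ are smooth, independent of $\lambda$, and supported in $\{1/2\leq|\xi|\leq2\}$. We claim that each $V$ can be written as $V'+V''$, where
\begin{equation}\label{split}
V'\text{ has spectrum in }\{|\xi|\leq\lambda/4\},\qquad|V'|\lesssim\lambda W,\qquad\|V''\|_{L^2_{x,t}}\lesssim S.
\end{equation}

Assume this for the moment. In $\chi(D/\lambda)(V'\psi_m)$ we may replace $\Psi$ by $\Phi=\sum_{\lambda/4\leq\nu\leq4\lambda}\Psi_\nu$. Thus, by \eqref{k3},
\begin{equation*}
|\chi(D/\lambda)(V\psi_m)|\lesssim K_\lambda\ast\big(\lambda W|\Phi|+|V''||\Psi|\big).
\end{equation*}
We integrate against $\Psi_\lambda^\ast$, and note that $K_\lambda\ast\Psi_\lambda^\ast\lesssim\Psi_\lambda^\ast$ by \eqref{k1}. By the Cauchy--Schwarz inequality the result is at most a multiple of
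\begin{equation*}
\Big(\iint\big(\lambda W|\Phi|^2+|V''|^2\big)\Big)^{1/2}\Big(\iint(\lambda W+|\Psi|^2)(\Psi_\lambda^\ast)^2\Big)^{1/2}\lesssim Sb_\lambda,
\end{equation*}
in view of \eqref{ab}, \eqref{split}, and \eqref{bcontrol}. This is the desired bound.

To prove \eqref{split}, let $B'=P_{\leq\lambda/16}B$ and $B''=B-B'$ for $B\in\mathcal B$. We take $V'$ to be $\lambda B'$, $\partial_kB'$, or $B'\widetilde B'$, respectively. The condition on the spectrum is clear. By \eqref{Bbound}, \eqref{k3}, \eqref{avg}, and Bernstein's inequality,
\begin{equation*}
|B'|+\lambda^{-1}|\nabla B'|\lesssim K_\lambda\ast W\lesssim W,\qquad|B'|\lesssim\lambda\|B\|_{L^d}\lesssim\lambda.
\end{equation*}
Hence $|V'|\lesssim\lambda W$ in all three cases.

The remainder $V''$ is $\lambda B''$, $\partial_kB''$, or $B''\widetilde B+B'\widetilde B''$. At each time,
\begin{equation*}
\lambda\|B''\|_{L^2}+\|B''\|_{L^{2d/(d-2)}}\lesssim\|\nabla B''\|_{L^2},\qquad\|B\|_{L^d}+\|B'\|_{L^d}\lesssim1.
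\end{equation*}
By H\"older's inequality it is therefore enough to show that $\|\nabla B''\|_{L^2_{x,t}}\lesssim S$ for every $B=\partial_j\Delta^{-1}(\psi_l\overline\psi_m)$. Let $\Psi'=P_{\leq\lambda/64}\Psi$. The product $\psi_l'\overline{\psi_m'}$ has spectrum in $\{|\xi|\leq\lambda/16\}$, so it does not contribute to $B''$. By Plancherel's theorem,
\begin{equation*}
\|\nabla B''\|_{L^2_{x,t}}\lesssim\|\psi_l\overline\psi_m-\psi_l'\overline{\psi_m'}\|_{L^2_{x,t}}\leq\sum_{\nu\geq\lambda/32}\big\|(|\Psi|+|\Psi'|)\,|\Psi_\nu|\big\|_{L^2_{x,t}}.
\end{equation*}
In this sum $|\Psi'|^2\lesssim K_\lambda\ast|\Psi|^2\lesssim\nu W$, by \eqref{k3} and \eqref{avg}. So \eqref{bcontrol} bounds the term of index $\nu$ by a multiple of $b_\nu$, and \eqref{split} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
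Let $d\geq4$ and $T>0$, and let $s\in C([-T,T]:H^\infty_Q)$ solve \eqref{SM} on $[-T,T]$. If $\|s_0-Q\|_{\dot H^{d/2}}\leq\varepsilon_0$, with $\varepsilon_0=\varepsilon_0(d)$ small, then for $|t|\leq T$
\begin{align}
\|\nabla s(t)\|_{\dot H^\sigma}&\lesssim\|\nabla s_0\|_{\dot H^\sigma}&&\text{for }\sigma\in[1,d],\label{ap1}\\
\|s(t)\|_{H^n_Q}&\leq C(n,T,\|s_0\|_{H^n_Q})&&\text{for }n\in\Z_+,\label{ap2}
\end{align}
where the last constant is nondecreasing in $T$.
\end{proposition}

For large $n$ we use a form of the classical energy inequality behind the local theory (cf.\ \cite{SSB}, \cite{DW}). It involves no smallness and no gauge, and is proved in section \ref{last}.

\begin{lemma}\label{persist}
If $s\in C([-T,T]:H^\infty_Q)$ solves \eqref{SM} on $[-T,T]$ and $n\geq2$ is an integer, then
\begin{equation*}
\big|\partial_t\|\nabla s\|_{H^{n-1}}^2\big|\leq C_n\big(1+\|\nabla s\|_{L^\infty}+\|\nabla^2s\|_{L^\infty}\big)^3\|\nabla s\|_{H^{n-1}}^2.
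\end{equation*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{apriori}]
Construct $\Psi$ as in section \ref{gauge}. For $\tau\in[0,T]$ define $a_\lambda$ and $b_\lambda$ by \eqref{ab} on the interval $[-\tau,\tau]$, and for $\sigma\in[1,d]$ let
\begin{equation*}
M_\sigma(\tau)=\Big(\sum_\lambda\lambda^{2\sigma}a_\lambda^2\Big)^{1/2},\qquad M=M_{(d-2)/2}.
\end{equation*}
These functions are finite and continuous, because
\begin{equation*}
\sum_\lambda\lambda^{2\sigma}\int|\NN_\lambda|\Psi_\lambda^\ast\,dx\lesssim\|\NN(t)\|_{\dot H^\sigma}\|\Psi(t)\|_{\dot H^\sigma}
\end{equation*}
is bounded on $[-T,T]$. By the definition and \eqref{energy},
\begin{equation}\label{Mcontrol}
M_\sigma(0)\approx\|\Psi(0)\|_{\dot H^\sigma},\qquad\sup_{|t|\leq\tau}\|\Psi(t)\|_{\dot H^\sigma}\lesssim M_\sigma(\tau).
\end{equation}

Suppose that $M(\tau)\leq\delta$, where $\delta=\delta(d)$ is small. By \eqref{Mcontrol} and the embedding $\dot H^{(d-2)/2}\subset L^d$,
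\begin{equation}\label{small}
\|\nabla s(t)\|_{L^d}=\|\Psi(t)\|_{L^d}\leq\delta_0\leq1\qquad\text{for }|t|\leq\tau.
\end{equation}
Proposition \ref{smoothing} gives $b_\lambda\lesssim\delta a_\lambda$, and then Proposition \ref{nonlin} gives
\begin{equation*}
a_\lambda^2\leq\|\Psi_\lambda(0)\|_{L^2}^2+C\delta^2a_\lambda\sum_{\nu\geq\lambda/32}a_\nu.
\end{equation*}
Multiply by $\lambda^{2\sigma}$ and sum. By the Cauchy--Schwarz inequality and \eqref{young}, $M_\sigma(\tau)^2\leq M_\sigma(0)^2+C\delta^2M_\sigma(\tau)^2$. Fixing $\delta$ small enough, we have shown that
\begin{equation}\label{boot}
M(\tau)\leq\delta\quad\text{implies}\quad M_\sigma(\tau)\leq2M_\sigma(0)\text{ for all }\sigma\in[1,d].
\end{equation}

Since $\|\nabla s_0\|_{L^d}\lesssim\varepsilon_0$, Lemma \ref{transfer} applies at $t=0$, and gives $M(0)\leq\delta/4$ if $\varepsilon_0$ is small. By \eqref{boot} and continuity, $M\leq\delta/2$ on $[0,T]$. Thus \eqref{small} and the conclusion of \eqref{boot} hold with $\tau=T$. The bound \eqref{ap1} follows from \eqref{Mcontrol} and Lemma \ref{transfer}, applied at times $t$ and $0$.

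To prove \eqref{ap2}, note first that $\|s-Q\|_{L^2}$ and $\|\nabla s\|_{L^2}$ are conserved. Indeed, $\partial_ts=\sum_l\partial_l(s\times\partial_ls)$ is orthogonal in $L^2$ to both $s-Q$ and $\Delta s$. Together with \eqref{ap1}, this gives $\|s(t)\|_{H^n_Q}\lesssim\|s_0\|_{H^n_Q}$ for $n\leq d+1$. In particular, by Sobolev embedding,
\begin{equation*}
\|\nabla s(t)\|_{L^\infty}+\|\nabla^2s(t)\|_{L^\infty}\lesssim\|s_0\|_{H^{d+1}_Q}.
\end{equation*}
For $n>d+1$, \eqref{ap2} now follows from Lemma \ref{persist} and Gronwall's inequality.
\end{proof}

\subsection{Uniqueness and global existence}

Uniqueness follows from the energy argument of \cite{IK1}, which we recall. Let $s,s'\in C(I:H^\infty_Q)$ be two solutions on a compact interval $I$. Their difference $u=s'-s$ solves $\partial_tu=s'\times\Delta u+u\times\Delta s$. Pairing this equation with $u-\Delta u$ and integrating by parts,
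\begin{equation*}
\tfrac12\partial_t\|u\|_{H^1}^2=\sum_l\int\big[\partial_lu\cdot(u\times\Delta\partial_ls)-u\cdot(\partial_ls'\times\partial_lu)\big]\,dx.
\end{equation*}
The right-hand side is at most $C(s,s')\|u\|_{H^1}^2$ in absolute value. So if $u$ vanishes at one time, it vanishes on $I$.

For existence we quote the local theory for smooth data of arbitrary size (Ding--Wang \cite{DW}; see also \cite{SSB}, \cite{Mc}, and \cite{KLPST}).

\begin{proposition}\label{local}
There is an integer $\sigma_0=\sigma_0(d)$ with the following property. For every $R>0$ there is $T_R>0$ such that, if $s_0\in H^\infty_Q$ and $\|s_0\|_{H^{\sigma_0}_Q}\leq R$, then \eqref{SM} has a solution in $C([-T_R,T_R]:H^\infty_Q)$.
\end{proposition}

Let $s_0$ be as in Theorem \ref{main}, and let $T^\ast>0$ be the supremum of the $T$ for which a solution exists in $C([-T,T]:H^\infty_Q)$. By uniqueness these solutions define one solution on $(-T^\ast,T^\ast)$. If $T^\ast$ were finite, \eqref{ap2} would bound $\|s(t)\|_{H^{\sigma_0}_Q}$ uniformly on this interval. Proposition \ref{local}, applied at times close to $\pm T^\ast$, would then extend the solution past both endpoints, a contradiction. Hence $T^\ast=\infty$. The bound \eqref{crit} is \eqref{ap1} with $\sigma=(d-2)/2$, and \eqref{high} is \eqref{ap2}. This proves Theorem \ref{main}.

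\section{Proof of Lemma \ref{persist}}\label{last}

Constants in this section may depend on $n$. Let $E=\|\nabla s\|_{H^{n-1}}$ and $\Lambda=1+\|\nabla s\|_{L^\infty}+\|\nabla^2s\|_{L^\infty}$. Since $\|\nabla s\|_{L^2}$ is conserved and $n\geq2$ is arbitrary, it suffices to prove
\begin{equation}\label{goal}
\Big|\int\partial^\gamma s\cdot\partial^\gamma(s\times\Delta s)\,dx\Big|\lesssim\Lambda^3E^2
\end{equation}
for spatial multi-indices $\gamma$ of length $n$.

Call a function \emph{harmless} if its components are linear combinations of products of a component of $\partial^\kappa s$ and a component of $\partial^{\kappa'}s$, with $1\leq|\kappa|,|\kappa'|\leq n$ and $|\kappa|+|\kappa'|\leq n+2$. Such a product has $L^2$ norm $\lesssim\Lambda E$. This is clear if $|\kappa|=1$ or $|\kappa'|=1$. Otherwise it follows from Moser's inequality \cite[Chapter 13, \S3]{Ta},
\begin{equation*}
\|\partial^\iota f\,\partial^{\iota'}g\|_{L^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^{n-2}}+\|f\|_{H^{n-2}}\|g\|_{L^\infty},\qquad|\iota|+|\iota'|\leq n-2,
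\end{equation*}
applied to second derivatives of $s$.

By the Leibniz rule, $\partial^\gamma(s\times\Delta s)$ is the sum of $s\times\Delta\partial^\gamma s$, terms $\partial_ks\times\Delta\partial^\kappa s$ with $|\kappa|=n-1$, and a harmless function. In the contribution of the first term to \eqref{goal} we integrate by parts once. It then remains to bound integrals of the form
\begin{equation*}
\int\det(X,\partial_ks,\partial_lY)\,dx,
\end{equation*}
where $X$ and $Y$ are derivatives of $s$ of order $n$. The vector $\partial_ks$ is orthogonal to $s$, and three vectors orthogonal to $s$ have determinant zero. Therefore
\begin{equation*}
\det(X,\partial_ks,\partial_lY)=(s\cdot X)\det(s,\partial_ks,\partial_lY)+(s\cdot\partial_lY)\det(X,\partial_ks,s).
\end{equation*}
Differentiating $|s|^2=1$ shows that $s\cdot X$, $\partial_l(s\cdot X)$, and $s\cdot\partial_lY$ are harmless. So the integral of the second term is $O(\Lambda^2E^2)$. In the first term we integrate by parts to remove $\partial_l$ from $Y$, and obtain $O(\Lambda^3E^2)$. This proves \eqref{goal} and the lemma.

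\end{document}
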